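\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Lq}{\mathfrak L_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\Longrightarrow}
\newcommand{\coef}{\operatorname{coef}}
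\newcommand{\ser}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\title{Moment criteria on Wiener chaos:\\ rigidity, optimal rates, and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which limit theorems in a fixed Wiener chaos can be read from
finitely many moments, and whether valid moment criteria can be
recognized. For every order $q\ge3$ and every $n$, we find a nonempty
open set of chaos polynomials in $n$ Gaussian variables, each of which
satisfies an analogue of the fourth moment theorem. Convergence of
finitely many moments is equivalent to convergence in law, with no
restriction on the dimension of the approximating sequence, and the
smooth distance has the exact order of the moment discrepancy.
In the opposite direction, the moment problem is undecidable in every
chaos of order $q\ge2$. No algorithm determines whether finitely many
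linear inequalities $\E f_j(F)>0$, with integer polynomials $f_j$,
are satisfied by some multiple integral $F$ of order $q$. No algorithm
determines whether such a list characterizes convergence to one fixed
polynomial target. Both results rest on a splitting theorem of
Cram\'er type for weak limits of multiple integrals.
\end{abstract}

\section{Introduction}

Let $\cC_q$ be the Wiener chaos of order $q$, and let $\Lq$ be the set
of weak limits of the laws of its elements. A sequence in $\cC_q$ has
a prescribed Gaussian or centered Gamma limit as soon as its first four
moments converge to the right values \cite{NualartPeccati,NPGamma}.
The set $\Lq$ has now been parametrized by weighted Gaussian
polynomials \cite{Assaad}. Two questions about the laws themselves
remain. Which other limits are characterized by finitely many moments?
Is there an effective description of the moments that occur in $\Lq$,
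and hence of the valid criteria? We show that criteria exist for open
sets of targets, and that no effective description exists.

The $H_k$ are the monic Hermite polynomials, $x_1,\dots,x_n\in\cC_1$
are independent standard Gaussians, and $\cC_{q,n}$ is the space of
elements of $\cC_q$ that are polynomials in $x=(x_1,\dots,x_n)$.
A \emph{diagonal target} is a variable
\begin{equation}\label{eq:diagonal}
 P=\sum_{i=1}^nc_iH_q(x_i),\qquad |c_1|>\dots>|c_n|>0.
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm and put
\[
 \Delta_m(F,P)=\max_{k\le m}|\E F^k-\E P^k|,\qquad
 d_2(F,P)=\sup_{|g'|,|g''|\le1}|\E g(F)-\E g(P)|.
\]

\subsection{Main results}

\begin{theorem}[Finite moment theorems for open sets of targets]\label{thm:finite}
Let $q\ge3$ and $n\ge1$. There is an open set
$\mathcal O\subset\cC_{q,n}$, whose closure contains all diagonal
targets, with the following property. If $P^*$ belongs to $\mathcal O$
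or is diagonal, there is an integer $m$ such that, for every sequence
$F_r\in\cC_q$,
\[
 F_r\weak P^*\quad\text{if and only if}\quad\Delta_m(F_r,P^*)\to0.
\]
More precisely, for every $\mathsf R$ there is $C$ such that all
$F\in\cC_q$ with $\|F\|\le\mathsf R$ satisfy
\begin{equation}\label{eq:rates}
 \begin{gathered}
 C^{-1}\Delta_m(F,P^*)\le d_2(F,P^*)\le C\Delta_m(F,P^*),\\
 \inf_{x'}\|F-P^*(x')\|^2\le C\Delta_m(F,P^*),
 \end{gathered}
\end{equation}
where $x'$ ranges over the orthonormal $n$-tuples in $\cC_1$.
\end{theorem}

The variable $F$ may depend on infinitely many Gaussians. The last
estimate says that $m$ moments determine its kernel up to a rotation.

\begin{theorem}[Every recursively enumerable set is a moment problem]\label{thm:re}
Let $q\ge2$, and let $\cA\subset\N=\{0,1,\dots\}$ be recursively
enumerable. There are a diagonal target $P$ with integer coefficients
and polynomials $f_1,\dots,f_s\in\mathbb Z[\tau,u]$ such that, for
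every $\tau\in\N$:
\begin{enumerate}
\item If $\tau\in\cA$, some $F\in\cC_q$ satisfies $\E f_j(\tau,F)>0$
for all $j$. It depends on finitely many Gaussians, and its law is
not that of $P$.
\item If $\tau\notin\cA$, no law in $\Lq$ satisfies these inequalities.
Exactly one law in $\Lq$ satisfies their non-strict versions, namely
that of $P$.
\end{enumerate}
\end{theorem}

The constraints are linear in the law of a single real random variable.
Their number and their degrees in $u$ are bounded independently of $\tau$.

\subsection{Applications}

\begin{corollary}[Undecidability]\label{cor:undecidable}
Fix $q\ge2$. The input below is a finite list of polynomials
$f_j\in\mathbb Z[u]$.
\begin{enumerate}
\item No algorithm decides whether some $F\in\cC_q$ satisfies
$\E f_j(F)>0$ for all $j$.
\item For a suitable fixed diagonal target $P$, no algorithm decides
whether the criterion
\[
 F_r\weak P\quad\text{if and only if}\quad
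 \liminf_r\E f_j(F_r)\ge0\ \text{ for all }j
\]
is valid for sequences in $\cC_q$.
\item No computable function of the input bounds the number of Gaussian
variables needed to solve a solvable instance of the first problem.
\end{enumerate}
\end{corollary}

The first problem is decidable for $q=1$, and for any prescribed number
of Gaussian variables, by Tarski's theorem. The fourth moment theorem
is a criterion of the form in the second assertion.

Separately, Example~\ref{ex:primitive} gives a negative answer to the
question of \cite[Section~9]{Assaad} whether a limit law determines its
primitive variance.

\subsection{Related work}

Closure in law for Gaussian polynomials of bounded degree is due to
Herry, Malicet and Poly \cite{HMP}. We use the homogeneous and isometric
version of Assaad \cite{Assaad}; see also Jones \cite{Jones}.

The classical moment criteria in order $q\ge3$ concern Gaussian and
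Gamma limits \cite{NualartPeccati,NPGamma}. Two-sided rates for the
Gaussian limit were found in \cite{BBNP,NPOptimal}. Nourdin and Poly
\cite{NourdinPoly} obtained finite cumulant criteria inside the second
chaos. The criteria of \cite{APP,Krein} for quadratic limits of
higher-order integrals involve Malliavin operators. Stein operators for
polynomial targets are constructed in \cite{AGG}. In \cite{AssaadCorr},
a polynomial on a given Euclidean space is recovered from moments of
several correlated copies. Theorem~\ref{thm:finite} uses one copy and
allows competitors of any dimension.

Hatami and Norin \cite{HatamiNorin} proved that inequalities between
graph densities are undecidable. Undecidability for \emph{polynomial}
inequalities in power sums is due to Acevedo, Blekherman, Debus and
Riener \cite{ABDR}; see Debus and Schabert \cite{DebusSchabert} and the
references there for symmetric functions. Since cumulants in the second
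chaos are power sums, Lemma~\ref{lem:dioph} is a result of that type,
and we claim no novelty for it. The new steps are the passage to every
order $q$ and the passage to linear constraints. The estimate for
products of divergent series follows Bender \cite{Bender}. The
reduction in Section~\ref{sec:forms} is the usual one in twisted de Rham
cohomology, which also appears in \cite{AssaadCorr}.

Section~\ref{sec:rigid} shows that finitely many moments confine $F$ to
a small neighbourhood of a diagonal target. Section~\ref{sec:forms}
constructs test polynomials that read the coordinates of this
neighbourhood. Sections~\ref{sec:finite} and~\ref{sec:undec} prove the
two theorems.

\section{Preliminaries and weighted representations}

Let $G_{s,i}$, $s,i\ge1$, be independent standard Gaussians, and give
$G_{s,i}$ weight $s$. Let $\cP_j$ be the closed span of the products
$\prod H_{\alpha_{s,i}}(G_{s,i})$ with $\sum s\alpha_{s,i}=j$. These
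spaces are mutually orthogonal. We identify $\cC_j$ with the part of
$\cP_j$ that uses only weight one. Hypercontractivity
\cite[Chapter~V]{Janson} gives
\begin{equation}\label{eq:hyper}
 \|Z\|_{L^k}\le(k-1)^{q/2}\|Z\|,\qquad
 Z\in\cP_0\oplus\dots\oplus\cP_q,\quad k\ge2.
\end{equation}
We use the following part of \cite[Lemma~2.2, Theorems~2.4 and~2.8]{Assaad}.

\begin{theorem}[Assaad]\label{thm:rep}
Weak convergence in $\cC_q$ implies convergence of all moments, and
$\Lq$ is the set of laws of elements of $\cP_q$. Finitely many bounded
sequences $F_{r,a}\in\cC_{q_a}$ have a common subsequence that converges
jointly in law, with all moments, to elements $F_a\in\cP_{q_a}$. These
can be chosen with the following property. If
$F_a=\sum_{i\le n}c_iH_{q_a}(x_i)$ with orthonormal $x_i$ of weight one,
then there are orthonormal $x_{r,i}\in\cC_1$ such that
$\|F_{r,a}-\sum_ic_iH_{q_a}(x_{r,i})\|\to0$.
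\end{theorem}

The last property is the isometry of \cite[Theorem~2.8]{Assaad},
followed by orthonormalization of the representatives of the $x_i$.

\begin{example}[The law does not determine the primitive variance]\label{ex:primitive}
Let $x_1,\dots,x_4$ have weight one, $y_1,y_2$ weight two, and $z$ weight
three. Consider the two elements of $\cP_3$
\[
 \tfrac12(x_1^2+x_2^2-2)x_3+x_1y_1+x_2y_2,\qquad
 \tfrac12(x_1^2-x_2^2)x_3+x_1x_2x_4+z.
\]
Given $(x_1,x_2)$, both are centered Gaussian with variance
$1+(x_1^2+x_2^2)^2/4$, so they have the same law. Their linear components
of weight three have variances $0$ and $1$.
\end{example}

Given orthonormal $x_1,\dots,x_n\in\cC_1$, every $W\in\cP_q$ has an
orthogonal expansion
\begin{equation}\label{eq:expansion}
 W=\sum_{|\alpha|\le q}H_\alpha(x)W_\alpha,\qquad
 H_\alpha(x)=\prod_iH_{\alpha_i}(x_i),
\end{equation}
where $W_\alpha\in\cP_{q-|\alpha|}$ is independent of $x$. We write $e_i$
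for the unit multi-indices. The next definition removes the rotations.

\begin{definition}[Slice]
The \emph{slice} $\cS$ consists of the $W\in\cP_q$ such that $W_\alpha=0$
for $\alpha=(q-1)e_i$ and for $\alpha=(q-1)e_i+e_j$ with $j>i$.
\end{definition}

For $F\in\cP_q$ and a unit vector $x\in\cC_1$, put
$\beta_F(x)=\E[FH_q(x)]/q!$ and $b(F)=\sup_x|\beta_F(x)|$. The function
$\beta_F$ is the homogeneous form defined by the Hilbert--Schmidt kernel
of the projection of $F$ on $\cC_q$. It is weakly continuous on the unit
ball, so the supremum is attained. Differentiation at a maximizer gives
\begin{equation}\label{eq:critical}
 \E[FH_{q-1}(x)z]=0\qquad(z\in\cC_1,\ z\perp x).
\end{equation}

\section{Rigidity of diagonal targets}\label{sec:rigid}

\subsection{Moments of large order}

Let $q\ge3$, let $G$ be standard Gaussian, and put
\[
 X_k=\sqrt{qk},\qquad \omega_k=\frac{\E|G|^{qk}}{k!},\qquad
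 \phi_a(t)=\E[H_a(G)e^{tH_q(G)}].
\]
Generating functions are formal power series, and $\coef_k$ is the
coefficient of $t^k$. A series $g$ is \emph{light} if
$\coef_kg=O(\vartheta^k\omega_k)$ for some $\vartheta<1$.
Stirling's formula gives $\omega_{k+1}/\omega_k\sim qX_k^{q-2}$.

\begin{lemma}[Coefficient asymptotics]\label{lem:asymp}
\leavevmode
\begin{enumerate}
\item If $R$ is monic of degree $a$, then
$\E[R(G)H_q(G)^k]/k!=O(X_k^a\omega_k)$. This quantity is equivalent to
$e^{-(q-1)/2}X_k^a\omega_k$ along the $k$ for which $a+qk$ is even. The
complement of $\{X_k/2\le|G|\le2X_k\}$ contributes $o(X_k^a\omega_k)$.
\item Light series form a ring. If $g=g_vt^v+g_{v+1}t^{v+1}+\cdots$ is
light, then
\[
 \coef_k(g\phi_a)=g_v\coef_{k-v}\phi_a+O(X_k^a\omega_{k-v-1}).
\]
\item For $F\in\cP_q$, one has $\|F\|_{L^k}/\|G^q\|_{L^k}\to b(F)$.
In particular, $\E e^{tF}$ is light if $b(F)<1$.
\end{enumerate}
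\end{lemma}

\begin{proof}
Under the probability density proportional to $|u|^{qk}e^{-u^2/2}$, the
ratio $|u|/X_k$ tends to one in every $L^p$. Outside a fixed interval,
$H_q(u)/u^q=1-\binom q2u^{-2}+O(u^{-4})$ lies in $[0,1]$. Its $k$-th
power tends to $e^{-(q-1)/2}$ when $|u|/X_k\to1$. The fixed interval
contributes at most $C^k/k!$. This proves the first assertion.

The sequence $\omega_k$ is eventually log-convex, since the second
derivative of $\log\omega_k$ is equivalent to $(q/2-1)/k$. For fixed
large $l'$ we thus have $\omega_j\omega_{k-j}\le\omega_{l'}\omega_{k-l'}$
when $l'\le j\le k-l'$. Since $k\omega_{k-l-2}=O(\omega_{k-l})$, it
follows that
\[
 \sum_{j=l}^{k-l}\omega_j\omega_{k-j}=O(\omega_{k-l})
 \qquad\text{for every fixed }l\ge0.
\]
The case $l=0$ shows that products of light series are light. The case
$l=v+1$ gives the formula in the second assertion, because the terms
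containing $g_j$ with $j\ge k-v$ are $O(\vartheta^k\omega_k)$.

Conditioning on a maximizer of $|\beta_F|$ gives
$\|F\|_{L^k}\ge b(F)\|H_q(G)\|_{L^k}$, and
$\|H_q(G)\|_{L^k}\sim\|G^q\|_{L^k}\asymp k^{q/2}$. Conversely, let $F_1$
be the conditional expectation of $F$ given a finite vector $\mathbf G$
of coordinates, with $\|F-F_1\|\le\eps$. Then
$|F_1|\le b(F)|\mathbf G|^q+C(1+|\mathbf G|)^{q-1}$ and
$\||\mathbf G|^q\|_{L^k}\sim\|G^q\|_{L^k}$. By \eqref{eq:hyper},
$\|F-F_1\|_{L^k}\le\eps k^{q/2}$. Let $k\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Splitting and localization}

\begin{theorem}[Splitting]\label{thm:split}
Let $q\ge3$. Suppose that $F\in\cP_q$ has the same moments as
$cH_q(G)+Z$, where $Z\in\cP_q$ is independent of $G$ and $b(Z)<|c|$.
Then $F=cH_q(x)+F'$, where $x\in\cC_1$ is a unit vector and
$F'\in\cP_q$ is independent of $x$ and has the same moments as $Z$.
\end{theorem}

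\begin{proof}
We may take $c=1$. Put $h_k=\E H_q(G)^k$. The series
$\E e^{tZ}-1=O(t^2)$ is light, so Lemma~\ref{lem:asymp} gives
\begin{equation}\label{eq:upper}
 \E F^k=h_k\bigl(1+O(k^{-(q-2)})\bigr)\qquad(qk\text{ even}).
\end{equation}
Hence $b(F)=1$. Expanding at a maximizer $x$ and using \eqref{eq:critical},
\[
 F=\pm H_q(x)+\sum_{j=2}^qH_{q-j}(x)Y_j,\qquad
 Y_j\in\cP_j\text{ independent of }x.
\]
Suppose that $Y_j\ne0$ for some $j\le q-1$, and let $k$ be large and
even. Jensen's inequality gives $\E[F^k\mid x]\ge H_q(x)^k$ everywhere.
For $X_k/2\le|x|\le2X_k$, write $F=\pm H_q(x)(1+Z_x)$. For fixed $x$,
the variable $Z_x$ is centered. Orthogonality of the $Y_j$ gives
$\|Z_x\|\ge c'k^{-(q-1)/2}$.

The convex function $(1+z)^k-1-kz$ vanishes to first order at zero, and
its second derivative is at least $k^2/e$ on $[-1/k,1/k]$. It therefore
dominates $\min(1,k^2z^2)/(2e)$. By \eqref{eq:hyper} and the
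Paley--Zygmund inequality, $|Z_x|\ge\|Z_x\|/2$ with probability bounded
below in terms of $q$. Thus $\E(1+Z_x)^k\ge1+c''k^{-(q-3)}$. Integrating
in $x$,
\[
 \E F^k\ge h_k\bigl(1+\tfrac12c''k^{-(q-3)}\bigr),
\]
which contradicts \eqref{eq:upper}. Consequently $F=\pm H_q(x)+Y_q$.

For odd $q$, the sign is changed by $x\mapsto-x$. Suppose that $q$ is
even and the sign is negative. For odd $k$, Jensen's inequality for the
negative part $F_-$ gives $\E F_-^k\ge(1-o(1))h_k$. Therefore
$\E|F|^k=\E F^k+2\E F_-^k\ge(3-o(1))h_k$. This is impossible, since
$\E|F|^k\le(\E F^{k-1}\E F^{k+1})^{1/2}\sim h_k$. Finally, division of
the generating functions by $\phi_0$ identifies the moments of $F'=Y_q$.
\end{proof}

\begin{proposition}[Localization]\label{prop:local}
Let $q\ge2$, let $P$ be diagonal, and let $\delta>0$. There are $m\ge2$
and $\eta>0$ with the following properties. If $F\in\cC_q$ and
$\Delta_m(F,P)\le2\eta$, then, after an orthogonal change of Gaussian
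coordinates,
\[
 F=P+W,\qquad W\in\cS,\qquad\|W\|\le\delta.
\]
Every law in $\Lq$ with $\Delta_m(\cdot,P)\le\eta$ is the law of such a
sum $P+W$.
\end{proposition}

\begin{proof}
An element of $\cP_q$ with the moments of $P$ equals $P(x')$ for some
orthonormal $x'$ of weight one. For $q\ge3$, apply
Theorem~\ref{thm:split} $n$ times; the last remainder has variance zero.
For $q=2$, an element of $\cP_2$ has the form
\begin{equation}\label{eq:second}
 \sigma_0G_0+\sum_j\lambda_j(G_j^2-1),\qquad\text{with cumulants}\quad
 \kappa_k=2^{k-1}(k-1)!\sum_j\lambda_j^k\quad(k\ge3).
\end{equation}
These determine the nonzero $\lambda_j$, and the variance then
determines $\sigma_0$.

If the first assertion fails, it fails along a sequence $F_r$ all of whose
moments converge to those of $P$. By Theorem~\ref{thm:rep}, after passing
to a subsequence and rotating, $\|F_r-P\|\to0$. Choose $x_{r,1}$
maximizing $|\beta_{F_r}|$, then $x_{r,2}$ maximizing it on
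$x_{r,1}^\perp$, and so on. We have $\beta_{F_r}\to\beta_P$ uniformly,
and the $|c_i|$ are distinct. With suitable signs, therefore,
$x_{r,i}\to x_i$. The first-order conditions \eqref{eq:critical} say that
$F_r-\sum_ic_iH_q(x_{r,i})$ lies in the slice of this frame. Its norm
tends to zero, a contradiction.

For the second assertion, approximate the law by variables $P+W_r$ as
above, and apply Theorem~\ref{thm:rep} to the coefficients $W_{r,\alpha}$
in \eqref{eq:expansion}.
\end{proof}

\section{Test polynomials and leading forms}\label{sec:forms}

Fix a diagonal target $P$. A \emph{test} is a polynomial or an element of
$C_c^\infty(\R)$. For a test $f$, put
\[
 \Phi_f(W)=\E f(P+W)-\E f(P),\qquad W\in\cS.
\]
By \eqref{eq:hyper}, each derivative of $\Phi_f$ is bounded on bounded sets.

\begin{definition}[Leading form]
A continuous homogeneous polynomial $I$ of degree $k$ on $\cS$ is a
\emph{leading form} if $\Phi_f(W)=I(W)+O(\|W\|^{k+1})$ for some
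polynomial $f$. It is \emph{rational} if $f$ can be taken in $\mathbb Q[u]$.
\end{definition}

For $R\in\R[x]$, write $\ser R=\E[R(x)e^{tP}]$, and put
$T_j(W)=t^j\ser{\E[W^j\mid x]}/j!$.

\begin{lemma}[Construction of tests]\label{lem:tests}
Let $\lambda$ be an $\R$-linear form on a space of series containing
$T_1(\cS),\dots,T_k(\cS)$, and suppose that $\lambda\circ T_j=0$ for
$1\le j<k$. Then $\lambda\circ T_k$ is a leading form. It is rational if
$P$ and $\lambda$ are rational. Every leading form is also produced by
a test in $C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
For a polynomial $f$, define $\ell_f(g)=\sum_lf^{(l)}(0)\coef_lg$. Then
$\ell_f(t^j\ser R)=\E[f^{(j)}(P)R]$, so
$\Phi_f=\sum_{j\ge1}\ell_f\circ T_j$. The series $t^j\ser R$ with $j\le k$
and $\deg R\le qk$ span a finite-dimensional space. Coefficients separate
its points, so every linear form on it is some $\ell_f$. This also holds
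over $\mathbb Q$.

The Taylor polynomial of order $k$ of $\Phi_f$ depends on finitely many
numbers $\E[f^{(j)}(P)R]$. By truncation, this vector is a limit of
vectors obtained from $C_c^\infty(\R)$. The latter form a linear
subspace, which is closed.
\end{proof}

In the rest of this section $q\ge3$.

\subsection{Reduction and linear independence}

Let $\mathsf A=\{0,1,\dots,q-2\}$ for odd $q$ and
$\mathsf A=\{0,2,\dots,q-2\}$ for even $q$. In the even case, $\ser R=0$
whenever $R$ is odd in some variable. Put
$\partial_i^*=x_i-\partial_i$, so that $\partial^*H_a=H_{a+1}$. Gaussian
integration by parts gives
\begin{equation}\label{eq:ibp}
 \ser{H_{q-1}(x_i)R}=\frac1{qc_it}\ser{\partial_i^*R}.
\end{equation}
In one variable, divide $R=\bar R+H_{q-1}R_1$ with $\deg\bar R\le q-2$.
Formula \eqref{eq:ibp} lowers the degree of the second term by $q-2$ and
introduces one factor $t^{-1}$. Iteration gives
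\[
 \ser R=\sum_{a\in\mathsf A}\rho_a(R)\ser{H_a},\qquad\rho_a(R)\in\R[t^{-1}].
\]
The constant term of $\rho_a(R)$ is the coefficient of $H_a$ in $\bar R$.
In several variables we apply this reduction to each variable.

\begin{lemma}[Independence]\label{lem:indep}
The series $\ser{H_\alpha}$, $\alpha\in\mathsf A^n$, are linearly
independent over $\R[t,t^{-1}]$.
\end{lemma}

\begin{proof}
We have $\ser{H_\alpha}=\prod_i\phi_{\alpha_i}(c_it)$, and $\phi_a(ct)$ is
light for $|c|<1$. By rescaling $t$ and induction on $n$, it suffices to
exclude a nontrivial relation $\sum_{a\in\mathsf A}g_a\phi_a=0$ with light
$g_a$. Let $v_a\le\infty$ be the order of $g_a$ at zero, and put
$w_a=a-(q-2)v_a$. By Lemma~\ref{lem:asymp}, if $g_a\ne0$ then
$\coef_k(g_a\phi_a)$ is $O(X_k^{w_a}\omega_k)$, and has exactly this order
along one parity class of $k$. The maximum of the $w_a$ is therefore
attained twice. Considering residues modulo $q-2$, it is attained at
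$a=0$ and $a=q-2$. Then $w_a\le w_0$ implies $v_a>v_0$ for every $a\ge1$.
Since $\phi_0(0)=1$, the coefficient of $t^{v_0}$ in the relation is not
zero, a contradiction.
\end{proof}

We may thus define linear forms by their values on the basis
$t^j\ser{H_\alpha}$, $j\in\mathbb Z$, $\alpha\in\mathsf A^n$.

\begin{lemma}[The coefficient $\rho_0$]\label{lem:rho}
One has $\rho_0(H_a)=0$ for $1\le a\le q$, and
\[
 \rho_0(H_aH_b)=\E[H_aH_b]\quad(a,b\le q-2),\qquad
 \rho_0(H_{q-1}H_b)=0\quad(b\le q-1).
\]
Moreover, $t^2\rho_0(H_q^2)$ is a polynomial in $t$ of degree at most two.
\end{lemma}

\begin{proof}
The first assertion is clear for $a\le q-2$. Formula \eqref{eq:ibp}
reduces $H_{q-1}$ to $H_1$, and then $H_q=xH_{q-1}-(q-1)H_{q-2}$ to $H_2$
and $H_{q-2}$. It also reduces $H_{q-1}H_b$ to $H_{b+1}$. Hence
$\rho_0(R)=\E\bar R$ whenever $\deg R\le2q-2$. For $R=H_aH_b$ with
$a,b\le q-2$, the quotient $R_1$ is orthogonal to $H_{q-1}$, so
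$\E\bar R=\E R$. Finally, two reduction steps bring the degree $2q$ down
to $4\le2q-2$.
\end{proof}

\subsection{Reading the coordinates of the slice}

Write $\cS=\cV\oplus\cL\oplus\cN$ and $W=V+L+N$, where
$V+L=\E[W\mid x]$. For odd $q$ we take $\cL=0$. For even $q$, $V$ is the
average of $\E[W\mid x]$ over the group $\Gamma=\{\pm1\}^n$ of sign
changes. Put $W'=L+N$.

Call $\alpha$ \emph{regular} if all $\alpha_i\le q-2$. The only other
terms of \eqref{eq:expansion} allowed in $\cS$ are
\[
 \theta_iH_q(x_i),\qquad\gamma_{ij}H_{q-1}(x_i)x_j\quad(j<i),
\]
with real coefficients. The second kind belongs to $\cV$ for odd $q$ and
to $\cL$ for even $q$. We also put
\begin{equation}\label{eq:YU}
 \Theta=\sum_{i<n}\theta_iH_q(x_i),\qquad
 Y=W_{(q-2)e_n}\in\cP_2,\qquad U=W'-H_{q-2}(x_n)Y,
\end{equation}
and let $U^{\rm reg}$ be the sum of the regular terms of $U$.

\begin{proposition}[Leading forms]\label{prop:forms}
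\leavevmode
\begin{enumerate}
\item[(a)] Every linear function of $V$ is a leading form.
\item[(b)] Let $\mu$ be a linear form on $\R[x]$ that vanishes on the ideal
generated by the $H_{q-1}(x_i)$, and is $\Gamma$-invariant if $q$ is even.
Then $\mu(\E[W^k\mid x])$ is a leading form.
\item[(c)] For nonempty $S\subset\{1,\dots,n-1\}$, some leading form equals
$\prod_{i\in S}\theta_i$ when $V=\Theta$ and $U=0$. If $|S|=2$ and
$V=\Theta$, it differs from this product by a quadratic form in
$U^{\rm reg}$.
\item[(d)] For $i\le n$ and $0\le a\le q-2$, there is a leading form
$Q_{i,a}$ such that, when $V=\Theta$,
\[
 Q_{i,a}(W)=\sum_{\alpha\ \mathrm{regular},\ \alpha_i=a}\|H_\alpha(x)W'_\alpha\|^2.
\]
\item[(e)] For even $q$ and $j<i$, some leading form equals, when $V=\Theta$,
the sum of $\gamma_{ij}^2$ and a quadratic form in $U^{\rm reg}$.
\item[(f)] There is a quadratic leading form $\Pi$ with
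$\|U\|^2\le\Pi(W)\le C\|U\|^2$ when $V=\Theta$.
\end{enumerate}
These forms are rational when the data defining them are rational.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:tests} throughout.

(a) We have $T_1(W)=t\ser V$, so it suffices to show that $V\mapsto\ser V$
is injective. The regular terms of $V$ give distinct basis elements with
$|\alpha|=q$. The term $H_q(x_i)$ gives a nonzero combination of the
$\ser{H_a(x_i)}$, $1\le a\le q-2$. For odd $q$, the term
$H_{q-1}(x_i)x_j$ gives a nonzero multiple of $t^{-1}\ser{x_ix_j}$. These
sets of basis elements are disjoint.

(b) Put $\lambda(t^j\ser{H_\alpha})=\mathbf 1_{\{j=k\}}\mu(H_\alpha)$.
Since reduction only introduces negative powers of $t$,
$\lambda(t^j\ser R)$ vanishes for $j<k$ and equals $\mu(R)$ for $j=k$.

(c) In (b), take $k=|S|$, and let $\mu(R)$ be the Hermite coefficient of
$\prod_{i\in S}H_{q-2}(x_i)$ in the remainder of $R$. Modulo the ideal,
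$H_q(x_i)=-(q-1)H_{q-2}(x_i)$. In $(\Theta+H_{q-2}(x_n)Y)^k$, only the
product of the $k$ terms indexed by $S$ involves all the required
variables. This proves the first statement, after normalization. Let
$k=2$. The product $\Theta W'$ does not contribute, by conditional
centering or by parity. The polynomial $\E[YW'\mid x]$ has degree at most
$q-2$, so terms containing $Y$ do not contribute either. The nonregular
terms of $U$ lie in the ideal.

(d) Fix $i$ and apply $\rho_0$ in all the other variables. By
Lemma~\ref{lem:rho}, $T_1(W)$ becomes a multiple of
$t\ser{H_q(x_i)}=qc_it^2\ser{H_{q-1}(x_i)^2}$. When $V=\Theta$, the same
lemma shows that $2T_2(W)$ becomes
\[
 \theta_i^2t^2\ser{H_q(x_i)^2}+\sum_{l\ne i}\theta_l^2p_l(t)\ser1
 +\sum_{a=0}^{q-1}\|Y_a\|^2t^2\ser{H_a(x_i)^2}.
\]
Here the $p_l$ are polynomials of degree at most two, and
$\sum_aH_a(x_i)Y_a$ is obtained from $W'$ by deleting the terms that
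contain $H_{q-1}(x_l)$ with $l\ne i$. There are no mixed terms in the last
sum because $Y_a\in\cP_{q-a}$.

For even $k$, the coefficient of $t^k$ in $t^2\ser{H_a(x_i)^2}$, after
removal of the common factor $\prod_{l\ne i}\phi_0(c_lt)$, has exact order
$X_k^{2a-2(q-2)}|c_i|^k\omega_k$. For $p_l(t)\ser1$ it is
$O(|c_i|^k\omega_k)$. Thus $t^2\ser{H_q(x_i)^2}$ is outside the span of
the other series, and some leading form equals $\theta_i^2$ when
$V=\Theta$. The $t^2\ser{H_a(x_i)^2}$, $a\le q-1$, are also linearly
independent. For $a\le q-2$ we obtain a leading form equal to
$a!\|Y_a\|^2$ plus a combination of the $\theta_l^2$, which we subtract.

(e) Let $\lambda$ be the coordinate along $t^0\ser{H_2(x_i)H_2(x_j)}$. It
vanishes on $T_1(\cS)$ by the description in (a). The coefficient of
$t^{-l}$ in $\rho_2(x_i^a)$ vanishes for $a<2+l(q-2)$, and equals
$(qc_i)^{-l}$ for $a=2+l(q-2)$. Reduction of $\E[W'^2\mid x]$ in the other
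variables introduces no power of $t$, by Lemma~\ref{lem:rho}. Hence only
the three monomials
\[
 x_i^{2q-2}x_j^2,\qquad x_i^qx_j^q,\qquad x_i^2x_j^{2q-2}
\]
contribute to $\lambda(T_2(W'))$. They have the maximal degree $2q$. Let
$w_a$, for odd $a$, be the coefficient of $H_a(x_i)H_{q-a}(x_j)$ in $W'$.
Then $w_{q-1}=\gamma_{ij}$, and $w_1=0$ in the slice. The coefficients of
the three monomials are $\gamma_{ij}^2$, $\sum_{3\le a\le q-3}w_aw_{q-a}$
and $0$. The term $\Theta$ contributes a multiple of $\theta_i\theta_j$ if
$i<n$, and nothing if $i=n$. We remove it by (c).

(f) When $V=\Theta$, the form
$\sum_{i<n}\sum_{a\ge1}Q_{i,a}+\sum_{a\le q-3}Q_{n,a}$ is comparable to
$\|U^{\rm reg}\|^2$. Take a large multiple and, for even $q$, add the
forms in (e).
\end{proof}

\section{Finite moment theorems}\label{sec:finite}

For even $q$, the directions in $\cL$ are invisible at first order. We
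first show that leading forms of higher degree separate them.

\begin{lemma}[Separation up to sign changes]\label{lem:generic}
Let $q\ge4$ be even and $n\ge2$. There are finitely many leading forms
of degree at least two, and a nonzero $L_0\in\cL$, with the following
properties. The map $\mathbf I$ that they define on $\cL$ has injective
differential at $L_0$, and its fiber through $L_0$ is $\Gamma L_0$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of roots of $H_{q-1}$. Include in $\mathbf I$ the
coordinates of $T_2$ modulo $T_1(\cS)$, whose span contains the forms in
(d) and (e) of Proposition~\ref{prop:forms}. Include also the forms
$\sum_{\gamma\in\Gamma}L(\gamma\xi)^k$, for $\xi\in\Xi^n$ and
$2\le k\le2^n$, given by (b). All these forms are $\Gamma$-invariant. We
show that the fiber through $L_0$ is $\Gamma L_0$ outside a finite union
of proper algebraic subsets. The constant rank theorem then gives an
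injective differential at generic points.

Suppose $\mathbf I(L)=\mathbf I(L_0)$. The power sums with $k=1$ vanish on
$\cL$, so $L=L_0\circ\pi$ on $\Xi^n$ for a permutation $\pi$ that
preserves every $\Gamma$-orbit. Restriction to $\Xi^n$ is injective on the
regular part $\cL^{\rm reg}$ and annihilates the other terms. For each
$\pi$, consider the elements of $\cL^{\rm reg}$ whose composition with
$\pi$ comes from an element of $\cL^{\rm reg}$ with the same values of all
$Q_{i,a}$. They form an algebraic set. By genericity we may assume that it
is all of $\cL^{\rm reg}$.

Composition with $\pi$ is then a linear map of $\cL^{\rm reg}$ preserving
all $Q_{i,a}$. It is orthogonal and commutes with the projections defined
by these forms, so it is diagonal in the basis $(H_\alpha)$. Let all
coordinates of $\xi$ be the largest root of $H_{q-1}$. By interlacing,
$H_\alpha(\xi)\ne0$ for regular $\alpha$. Since $\pi\xi=\gamma\xi$ for
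some $\gamma\in\Gamma$, the diagonal map is the action of $\gamma$.

We may now assume that $L$ and $L_0$ have the same regular part. By (e),
they differ only in the signs of some $\gamma_{ij}$. For $(q,n)=(4,2)$ the
space $\cL$ is one-dimensional, and we are done. Otherwise there is, for
each $j<i$, a regular $\alpha$ with $|\alpha|=q$ whose odd entries are
exactly $\alpha_i$ and $\alpha_j$. The coefficient of
$\gamma_{ij}W_\alpha$ in $T_2$ is $t\ser{x_jH_{\alpha+e_i}}/(qc_i)$. It
involves the basis element of index $\alpha+e_i+e_j$, of size $q+2$, and
is therefore not in $T_1(\cS)$. A nontrivial change of the signs of the
$\gamma_{ij}$ thus preserves $\mathbf I$ only on a proper algebraic set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix a diagonal target $P$. We consider targets $P^*=P+W^*$ close to $P$,
with $W^*=V^*+L^*$. The open sets obtained for the various $P$ will have
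union $\mathcal O$. The integer $m$ is given by
Proposition~\ref{prop:local}, and is enlarged to exceed the degrees of the
finitely many polynomial tests used below.

On $\|F\|\le\mathsf R$, all quantities in \eqref{eq:rates} are bounded.
By \eqref{eq:hyper} and truncation, $\Delta_m(F,P^*)$ is uniformly small
when $d_2(F,P^*)$ is small. In proving each inequality we may therefore
assume that its right side is small, and that $F=P+W$ with $W\in\cS$
small. Let
\[
 \Delta=\max_f|\Phi_f(W)-\Phi_f(W^*)|,
\]
where $f$ runs over tests producing the leading forms used. With
polynomial tests, $\Delta\lesssim\Delta_m(F,P^*)$. With compactly
supported tests, $\Delta\lesssim d_2(F,P^*)$. The following estimates hold
for both choices.

\emph{Targets with $L^*=0$.} Suppose $\|W\|,\|V^*\|\le\delta$. By
conditional centering or parity, the derivative of $\Phi_f$ at $V$
vanishes in the direction $W'$. The forms in (a) and the form
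$\Pi+Q_{n,q-2}$ give, by Taylor's formula,
\begin{align*}
 \|V-V^*\|&\lesssim\Delta+\delta\|V-V^*\|+\|W'\|^2,\\
 \|W'\|^2&\lesssim\Delta+\delta\|V-V^*\|+\delta\|W'\|^2.
\end{align*}
For small $\delta$, it follows that
\begin{equation}\label{eq:stability}
 \|V-V^*\|+\|W'\|^2\lesssim\Delta.
\end{equation}
The same vanishing of the derivative bounds both $\Delta_m(F,P^*)$ and
$d_2(F,P^*)$ by a constant times the left side. This proves
\eqref{eq:rates}, in particular for $P^*=P$. If $q$ is odd or $n=1$, then
$\cL=0$. The successive maximizations in Proposition~\ref{prop:local} then
rotate every element of $\cC_{q,n}$ near $P$ into the form $P+V^*$, and we
obtain a full neighbourhood of $P$.

\emph{Even $q$ and $n\ge2$.} Take $L_0$ and $\mathbf I$ from
Lemma~\ref{lem:generic}, and let $\bar k$ be the largest degree in
$\mathbf I$. Consider targets with $\|V^*\|<\delta^2$ and with
$L^*/\delta$ in a small neighbourhood of $L_0$. The implied constants
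below do not depend on the small number $\delta$. We may assume
$\Delta\le\delta^{\bar k+1}$. Since $\Phi_f(W^*)=O(\delta^2)$,
estimate \eqref{eq:stability} for the target $P$ gives
$\|V\|+\|W'\|^2\lesssim\delta^2$. Thus
\[
 \mathcal E:=\|V-V^*\|+\delta\|L-L^*\|+\|N\|^2\lesssim\delta^2.
\]
Let $f$ produce a leading form $I$ of degree $k\ge2$. Replace successively
$N$ by $0$, $V$ by $V^*$ and $L$ by $L^*$. The derivative of $\Phi_f$ in
the direction $N$ vanishes at $V+L$, so
\[
 \Phi_f(W)-\Phi_f(W^*)=I(L)-I(L^*)
 +O\bigl(\delta^{k-2}\|N\|^2+\delta^{k-1}\mathcal E\bigr).
\]
For $k=2$, the first replacement contributes $I(N)+O(\delta\|N\|^2)$. The
form $q\sum_aQ_{1,a}-\sum_{i,a}aQ_{i,a}$ gives weight $q-|\alpha|$ to a
regular term. It vanishes on $\cL$ and dominates $\|N\|^2$ on $\cN$. Using
this form first, and then those in $\mathbf I$, we get
\[
 \|N\|^2+\delta^2|\mathbf I(L/\delta)-\mathbf I(L^*/\delta)|
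 \lesssim\delta^{2-\bar k}\Delta+\delta\mathcal E\lesssim\delta^3.
\]
The vector $L/\delta$ is bounded. By compactness and
Lemma~\ref{lem:generic}, it is close to $L_0$ after a sign change of the
coordinates, which preserves $P$ and $\cS$. Injectivity of the
differential now gives
$\delta\|L-L^*\|\lesssim\delta^{2-\bar k}\Delta+\delta\mathcal E$. The
forms in (a) give
$\|V-V^*\|\lesssim\Delta+\delta\|L-L^*\|+\|N\|^2$. Summing and absorbing
$\delta\mathcal E$, we obtain $\mathcal E\lesssim\delta^{2-\bar k}\Delta$.

Conversely, Taylor's formula bounds $\Delta_m(F,P^*)$ and $d_2(F,P^*)$ by
a constant times $\mathcal E/\delta$. This proves \eqref{eq:rates}. These
targets form an open subset of $P+\cV+\cL$ with $P$ in its closure. Their
rotations form an open subset of $\cC_{q,n}$, since the infinitesimal
rotations $c_iH_{q-1}(x_i)x_j-c_jH_{q-1}(x_j)x_i$ of $P$ span a complement
of $\cV\oplus\cL$.
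\end{proof}

\section{Undecidability}\label{sec:undec}

\subsection{Diophantine equations in the second chaos}

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich},
there is an integer polynomial $D$ such that
\[
 \cA=\{\tau\in\N:\ D(\tau,y)=0\text{ for some }y\in\N^d\}.
\]
We may assume that $D$ does not depend on $y_d$. Put $K=2d+4$.

\begin{lemma}[Eigenvalue multiplicities as unknowns]\label{lem:dioph}
There is a rational polynomial $\Psi_\tau(z,m_3,\dots,m_K)$, polynomial
also in $\tau$, with the following property. One has $\tau\in\cA$ if and
only if
\[
 \Psi_\tau(z,\E Y^3,\dots,\E Y^K)>0
\]
for some $z\in\R$ and some $Y\in\cP_2$ with $\|Y\|=1$. In that case one can
take $|z|\le1$, and $Y\in\cC_2$ depending on finitely many Gaussians.
\end{lemma}

\begin{proof}
Put $p_0(u)=u^4\prod_{l=1}^d(u-l)^2$. For $1\le i\le d$, let
$p_i\in\mathbb Q[u]$ have degree less than $K$, be divisible by $u^4$, and
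equal $\mathbf 1_{\{i=l\}}$ modulo $(u-l)^2$ for each $l$. Comparing orders
at the roots and at infinity gives an integer $C_0\ge1$ such that
$\operatorname{dist}(p_i(u),\{0,1\})\le C_0p_0(u)$ on $\R$.

For $Y$ as in \eqref{eq:second} and $z\ne0$, set
$\nu_i=\sum_jp_i(\lambda_j/z)$, $0\le i\le d$. These are rational
polynomials in $1/z$ and $\E Y^3,\dots,\E Y^K$. The vector
$\nu=(\nu_1,\dots,\nu_d)$ is within $C_0\nu_0$ of some $y\in\N^d$ in the
maximum norm. Choose an integer polynomial $\Lambda(\tau,\nu)\ge C_0$ such
that
\[
 |D(\tau,\nu)-D(\tau,\nu')|\le\frac{\Lambda(\tau,\nu)}{2C_0}|\nu-\nu'|_\infty
 \qquad(|\nu-\nu'|_\infty\le1).
\]
Let $\Psi_\tau$ be the product of $1-4D(\tau,\nu)^2-\Lambda(\tau,\nu)\nu_0$
and an even power of $z$, large enough to give a polynomial divisible
by $z$. If $\Psi_\tau>0$, then $z\ne0$, $|D(\tau,\nu)|<1/2$ and
$\Lambda\nu_0<1$. Hence $|D(\tau,y)|<1$, and $D(\tau,y)=0$.

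Conversely, take a solution $y$ with $y_d\ge1$. Let $Y$ have the eigenvalue
$iz$ with multiplicity $y_i$, where $z\in(0,1)$ normalizes the variance.
Then $\nu_0=0$ and $\nu=y$, so $\Psi_\tau>0$.
\end{proof}

\subsection{Linearization}

We store the moments of $Y$ in small changes of the coefficients $c_i$.
Polynomials in these changes are leading forms, and can therefore be
imposed by linear constraints.

Let $J\ge K+1$ bound the degree of $\Psi_\tau$ in $(z,m_3,\dots,m_K)$.
Introduce parameters $v=(\eps,\sigma,a_2,\dots,a_K)$. Let
$\theta_1(v),\dots,\theta_{n-1}(v)$ be a list containing exactly $J$ copies
of every linear form in $v$ with integer coefficients in $[-J,J]$. Their
sum is zero. Put
\[
 P=\sum_{i=1}^n(n+1-i)H_q(x_i),\qquad
 \Theta(v)=\sum_{i<n}\theta_i(v)H_q(x_i).
\]
For $q=2$, an element of $\cS$ is $\sum_i\theta_iH_2(x_i)+Y$, with
$Y\in\cP_2$ independent of $x$. In that case let $\cV$ be the span of the
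$H_2(x_i)$, and put $U=0$ and $\Pi=0$. For every $q\ge2$, choose a rational
complement $\cV_1$ of $\{\Theta(v)\}$ in $\cV$. Then, uniquely,
\[
 W=\Theta(v)+H_{q-2}(x_n)Y+V_1+U,\qquad V_1\in\cV_1.
\]

\begin{lemma}[Available forms]\label{lem:model}
Let $q\ge2$. The coordinates of $v$ and $V_1$ are rational leading forms.
For $k\ge2$, there is a rational leading form $M_k$ equal to $\E Y^k$ when
$V_1=U=0$. For every rational homogeneous polynomial $g(v)$ of degree
$k\in[2,J]$, there is a rational leading form equal to $g(v)$ when
$V_1=U=0$. If $k=2$, it equals $g(v)+O(\|U\|^2)$ when $V_1=0$.
\end{lemma}

\begin{proof}
For $q\ge3$ we use Proposition~\ref{prop:forms}. Part (a) gives the
coordinates. A monomial in $v$ of degree at most $J$ is a product of
distinct entries of the list, so (c) gives the forms for $g$. For $M_k$,
use (b) with
\[
 \mu(R)=\frac{R(0)}{H_{q-2}(0)^k}\quad(q\text{ even}),\qquad
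 \mu(R)=\frac1{q-1}\sum_{H_{q-1}(\xi)=0}\frac{R(\xi,\dots,\xi)}{H_{q-2}(\xi)^k}
 \quad(q\text{ odd}).
\]
The second form is rational because it is symmetric in the roots. The
polynomial $\Theta(v)$ vanishes at all these points, since
$\sum_i\theta_i(v)=0$.

For $q=2$, Gaussian integration gives
\[
 \frac{\E e^{t(P+W)}}{\E e^{tP}}
 =\E e^{t(Y-\sum_i\theta_i)}\prod_i\Bigl(1-\frac{2\theta_it}{1-2c_it}\Bigr)^{-1/2}.
\]
The part of degree $k$ in $W$ is a rational function of $t$, with poles of
order at most $k$ at the points $1/(2c_i)$ and at infinity. In its partial
fraction expansion, the coefficient of $(1-2c_it)^{-k}$ is a nonzero
rational multiple of $\theta_i^k$. The coefficient of $t^k$ is
$\E(Y-\sum_i\theta_i)^k/k!$. By Lemma~\ref{lem:tests}, these are rational
leading forms. Finally, for $k\le J$, the powers $\theta_i(v)^k$ span the
forms of degree $k$ in $v$, by polarization.
\end{proof}

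\begin{proof}[Proof of Theorem~\ref{thm:re}]
Fix a rational polynomial test $f$ for each of these forms and for $\Pi$,
depending linearly on $g$. A hat denotes the corresponding quantity
$\E f(F)-\E f(P)$. Put
\[
 g_\tau(v)=\eps^J\Psi_\tau(a_2/\eps,\dots,a_K/\eps),
\]
and let $h(\tau)\ge1$ be an integer polynomial that bounds the absolute
values of its coefficients. Consider the system
\begin{gather}
 \Delta_m(F,P)<\eta,\label{S0}\\
 \widehat\sigma>0,\qquad |\widehat{v_l}|<K^K\,\widehat\eps
   \quad\text{for every coordinate $v_l$ of $v$},\label{S1}\\
 \widehat\Pi<B_1\widehat{\eps^3},\qquad |\widehat\ell\,|<B_1\widehat{\eps^2}
   \quad\text{for every coordinate $\ell$ of $V_1$},\label{S2}\\
 |\widehat{M_2}-\widehat{\eps^2}|<B_1\widehat{\eps^3},\qquad
 |\widehat{M_k}-\widehat{\eps^{k-1}a_k}|<B_1\widehat{\eps^{k+1}}
   \quad(3\le k\le K),\label{S3}\\
 \widehat{\sigma^2}>B_2\widehat{\eps^3},\qquad
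 \widehat{g_\tau}>h(\tau)\,\widehat{\sigma\eps^{J-1}}.\label{S4}
\end{gather}
The rational constants are chosen in the order $B_1$, $(m,\eta)$, $B_2$,
independently of $\tau$. After splitting absolute values and clearing
denominators, the system has the form $\E f_j(\tau,F)>0$. All hats vanish
at $F=P$, so $P$ satisfies the non-strict system but not the strict one.

\emph{The case $\tau\in\cA$.} Take $z$ and a variable $\bar Y$ independent
of $x$ as in Lemma~\ref{lem:dioph}. Choose $s_0\in(0,1)$ such that
$h(\tau)s_0$ is less than the positive value of $\Psi_\tau$. For $\eps>0$,
put
\[
 v=\eps(1,s_0,z,\E\bar Y^3,\dots,\E\bar Y^K),\qquad
 F=P+\Theta(v)+\eps H_{q-2}(x_n)\bar Y.
\]
By \eqref{eq:hyper}, $|\E\bar Y^k|\le(K-1)^K$. Hence $\|W\|\le C\eps$, with
$C$ independent of $\tau$. Each hat of degree $k$ in \eqref{S2} and
\eqref{S3} equals its leading form up to $O(\eps^{k+1})$, uniformly in
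$\tau$. Fix $B_1$ larger than twice these error constants. Then the whole
system holds for small $\eps$, whatever the values of $m$, $\eta$ and
$B_2$. The law of $F$ is not that of $P$, since $\widehat\eps>0$.

\emph{The converse.} Suppose that a law in $\Lq$, other than that of $P$,
satisfies the non-strict system. We show that $\tau\in\cA$. Choose
$(m,\eta)$ by Proposition~\ref{prop:local}, for a small $\delta$. The law is
that of $P+W$ with $0<w:=\|W\|\le\delta$. The constants below may depend on
$B_1$, but not on $\tau$ or $B_2$.

A hat of degree $k$ is $O(w^k)$. Thus \eqref{S2} gives first
$\|V_1\|=O(w^2)$, and then $\|U\|^2=O(w^3)$ by
Proposition~\ref{prop:forms}(f). By Lemma~\ref{lem:model}, for monomials
$g$ of degree $k$,
\begin{equation}\label{eq:errors}
 \widehat g=g(v)+O(w^{k+1/2}),\qquad
 \widehat{M_k}=\E Y^k+O(w^{k+1/2}),\qquad
 \widehat{\sigma^2}=\sigma^2+O(w^3).
\end{equation}
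For $k=1$ the error is $O(w^2)$. Now \eqref{S1} and \eqref{S3} imply
$|v|\le C\eps+O(w^2)$ and $\|Y\|\le|\eps|+O(w^{5/4})$. Therefore
$w\le C\eps+O(w^{5/4})$. For small $\delta$, it follows that $\eps>0$,
$\eps\asymp w$ and $\widehat{\eps^3}\ge\eps^3/2$.

By \eqref{S4}, $\sigma^2\ge(B_2/2-C)\eps^3$. By \eqref{S1},
$\sigma\ge-C\eps^2$. For large $B_2$ we conclude that
$\sigma/\eps\ge\frac12\sqrt{B_2\eps}$. Next, \eqref{S3} gives
$\E Y^2=\eps^2(1+O(\sqrt\eps))$, and $\bar Y=Y/\|Y\|$ satisfies
\[
 \E\bar Y^k=a_k/\eps+O(\sqrt\eps),\qquad3\le k\le K.
\]
The ratios $a_k/\eps$ are bounded. Dividing the last inequality of
\eqref{S4} by $\eps^J$ and using \eqref{eq:errors}, we find
\[
 \Psi_\tau(a_2/\eps,\E\bar Y^3,\dots,\E\bar Y^K)
 \ge h(\tau)\bigl(\sigma/\eps-C\sqrt\eps\bigr).
\]
The right side is positive if $B_2$ is large. Lemma~\ref{lem:dioph} gives
$\tau\in\cA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
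Take $\cA$ recursively enumerable but not recursive. The strict system is
solvable in $\cC_q$ exactly when $\tau\in\cA$, which proves the first
assertion. If $\tau\in\cA$, a constant sequence refutes the criterion.

Suppose $\tau\notin\cA$. A sequence satisfying the moment conditions is
bounded in $L^2$, by \eqref{S0}. Each of its weak limits satisfies the
non-strict system, and is therefore the law of $P$. Conversely, weak
convergence to $P$ implies convergence of all moments. The criterion is
thus valid exactly when $\tau\notin\cA$.

A computable bound on the number of variables would reduce the first
problem to the existential theory of the reals, which is decidable.
\end{proof}

\section{Further questions}

\paragraph{Effective bounds and density.}
The integer $m$ in Theorem~\ref{thm:finite} comes from compactness, and
our open sets lie near the diagonal targets. Can $m$ be estimated? Are the
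laws with a finite moment theorem dense in $\Lq$?

\paragraph{One inequality, or one moment vector.}
Theorem~\ref{thm:re} uses several simultaneous inequalities, only one of
which varies with $\tau$. It does not settle whether a single inequality
$\E f(F)\ge0$ on the unit sphere of $\cC_q$ is decidable. Nor does it
settle whether one can decide if a given rational vector is exactly a
moment vector of a law in $\Lq$.

\end{document}
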